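\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem*{defin}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title[Lions' problem for nonlocal equations]{Lions' maximal regularity problem for nonlocal equations with VMO and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which moduli of continuity in time guarantee maximal $L^2$ regularity for nonlocal parabolic equations of order $2s$ in $\R^n$. For coefficients that are VMO in space, these are exactly the moduli that are H\"older with some exponent above $\max\{0,1-\frac1{2s}\}$. For coefficients that are measurable in space and $n\ge 2s$, they are exactly the moduli that are H\"older with every exponent below $\frac12$. In particular, the exponent $\frac12$, which is insufficient for second order equations, always suffices. The positive results include nonlinear equations, and the counterexamples are linear.
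\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting}
Let $n\ge1$, $s\in(0,1)$ and $0<T<\infty$. This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\partial_tu+L^\Phi_{A(t)}u=f\quad\text{in }(0,T)\times\R^n,\qquad u(0)=u_0,
\end{equation}
for real-valued $u$, where
$$L_A^\Phi v(x)=p.v.\int_{\R^n}A(x,y)\,\frac{\Phi(v(x)-v(y))}{|x-y|^{n+2s}}\,dy .$$
For $\Lambda\ge1$, let $\LL(\Lambda)$ consist of all measurable functions on $\R^n\times\R^n$ with
$$A(x,y)=A(y,x),\qquad \Lambda^{-1}\le A(x,y)\le\Lambda\qquad\text{almost everywhere.}$$
By a \emph{coefficient} we mean a measurable function $A$ on $[0,T]\times\R^n\times\R^n$ such that all $A(t)=A(t,\cdot,\cdot)$ lie in a common class $\LL(\Lambda)$. The nonlinearity $\Phi:\R\to\R$ is always odd and satisfies, for some $\lambda\ge1$,
\begin{equation}\label{Phi}
\lambda^{-1}\le\frac{\Phi(a)-\Phi(b)}{a-b}\le\lambda\qquad(a\ne b).
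\end{equation}
In the linear case $\Phi(a)=a$ we write $L_A$. With
$$Dv(x,y):=v(x)-v(y),\qquad d\nu:=\frac{dx\,dy}{|x-y|^{n+2s}},$$
the operator acts from $H^s=H^s(\R^n)$ to $H^{-s}$ by
$$\langle L_A^\Phi v,\varphi\rangle=\frac12\iint A\,\Phi(Dv)\,D\varphi\,d\nu .$$
We use this formula for every bounded symmetric $A$, whatever its sign.

For $f\in L^2(0,T;L^2)$ and $u_0\in L^2$, the theory of monotone operators \cite[Chapter 2]{L2} provides a unique solution $u\in L^2(0,T;H^s)\cap H^1(0,T;H^{-s})$ of \eqref{eq}. The question is whether each term on the left of \eqref{eq} is as regular as $f$.

\begin{defin}
Problem \eqref{eq} has maximal regularity if $\partial_tu\in L^2(0,T;L^2)$ for all $f\in L^2(0,T;L^2)$ and $u_0\in H^s$.
\end{defin}

J.-L. Lions \cite[p.~68]{L1} asked how regular a symmetric form must be in time for this property to hold. We answer the question for \eqref{eq} in terms of the following notions.

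\begin{defin}
A modulus is a continuous, concave, nondecreasing function $\mu\not\equiv0$ on $[0,\infty)$ with $\mu(0)=0$. A coefficient $A$ has time modulus $\mu$ if
$$\|A(t)-A(t')\|_{L^\infty(\R^{2n})}\le\mu(|t-t'|)\qquad\text{for all }t,t'\in[0,T].$$
It is $\gamma$-H\"older in time if it has a time modulus $C\tau^\gamma$.

For $A\in\LL(\Lambda)$ and $\rho>0$, put
$$\osc_A(\rho):=\sup_B\frac1{|B|^2}\iint_{B\times B}|A-\overline A_{B\times B}|\,dx\,dy,$$
where $B$ runs over all balls of radius at most $\rho$ and $\overline A_{B\times B}$ is the mean value. A coefficient $A$ is VMO in space if $\osc_{A(t)}(\rho)\to0$ as $\rho\to0$ for every $t$.
\end{defin}

The last condition restricts $A(t)$ only near the diagonal $x=y$. It is a global variant of the condition used by Nowak \cite{N1}, and it holds whenever $A(t)$ is uniformly continuous.

\subsection{Main results}
Set
$$\sigma_s:=\min\{2s,1\},\qquad\gamma_s:=1-\frac{\sigma_s}{2s}=\max\Big\{0,1-\frac1{2s}\Big\}.$$
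All $O$-conditions on moduli refer to $\tau\to0$. We begin with VMO coefficients.

\begin{thm}\label{thmVMO}
For a modulus $\mu$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\mu(\tau)=O(\tau^\gamma)$ for some $\gamma>\gamma_s$.
\item Problem \eqref{eq} has maximal regularity for every $\Phi$ and every coefficient that is VMO in space and has time modulus $\mu$.
\end{enumerate}
If (i) fails, then (ii) fails already for a linear equation with $u_0=0$ whose coefficient is uniformly continuous in $(t,x,y)$ and arbitrarily close to $1$ in $L^\infty$.
\end{thm}

For $s\le\frac12$, every positive H\"older exponent is therefore enough, while continuity is not. There is also no sufficient condition of Dini type at the critical exponent. For example, a modulus equal to $\tau^{\gamma_s}\exp(-|\log\tau|^{1/2})$ near $0$ does not guarantee maximal regularity.

The next result makes no assumption on the dependence on $x$ and $y$.

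\begin{thm}\label{thmMeas}
For a modulus $\mu$, consider the following statements.
\begin{enumerate}[label=(\roman*)]
\item $\mu(\tau)=O(\tau^\gamma)$ for every $\gamma<\frac12$.
\item Problem \eqref{eq} has maximal regularity for every $\Phi$ and every coefficient with time modulus $\mu$.
\end{enumerate}
Then (i) implies (ii). If $n\ge2s$ and (i) fails, then (ii) fails for a linear equation with $u_0=0$.
\end{thm}

In both theorems, the positive direction comes with the estimate
\begin{equation}\label{MRest}
\|\partial_tu\|_{L^2(0,T;L^2)}\le C\big(\|f\|_{L^2(0,T;L^2)}+\|u_0\|_{H^s}\big),
\end{equation}
where $C$ does not depend on $f$ and $u_0$.

The two thresholds are linked through the ellipticity constant. Let $\gamma(\Lambda)$ be the infimum of all $\gamma\in(0,1]$ such that the linear problem has maximal regularity for every coefficient with values in $\LL(\Lambda)$ that is $\gamma$-H\"older in time.

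\begin{thm}\label{thmLambda}
There are $c,C>0$, depending only on $n$ and $s$, such that for all $\Lambda>1$
$$\gamma_s<\gamma(\Lambda)\le\frac12-\frac c\Lambda,\qquad\text{and}\qquad\gamma(\Lambda)\ge\frac12-\frac C\Lambda\quad\text{if }n\ge2s .$$
Moreover, $\gamma(\Lambda)\to\gamma_s$ as $\Lambda\to1$.
\end{thm}

The condition $n\ge2s$ excludes only the case $n=1$, $s>\frac12$. In that case we do not prove the two assertions for which it is imposed.

\subsection{Local equations and abstract forms}
For general time-dependent forms, H\"older continuity with an exponent above $\frac12$ gives maximal regularity by a theorem of Ouhabaz and Spina \cite{OS}. Haak and Ouhabaz \cite{HO} weakened this to $\int_0^1\mu(\tau)\tau^{-3/2}d\tau<\infty$. Conditions of Sobolev and BMO type, all of order at least $\frac12$, appear in \cite{DZ,AE,AO}, and \cite{ADF} is a survey.

In the other direction, Fackler \cite{F1} constructed abstract symmetric forms that are $\frac12$-H\"older in time and lack maximal regularity. Bechtel, Mooney and Veraar \cite{BMV} found counterexamples among second order operators with complex coefficients, and Niebel \cite{Ni} showed that failure for divergence form operators occurs at the exponent $\frac12$. By Theorem \ref{thmMeas}, no such example exists for \eqref{eq}, where even a modulus like $\tau^{1/2}|\log\tau|^{100}$ is sufficient. The local exponent reappears in the limit, since $\gamma_s\to\frac12$ as $s\to1$.

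\subsection{Previous results}
Solutions of nonlocal elliptic equations with measurable coefficients have slightly more than $s$ derivatives. This is due to Kuusi, Mingione and Sire \cite{KMS}, see also Schikorra \cite{Sch}. Examples of limited regularity with a point singularity were given by Balci, Diening, Kassmann and Lee \cite{BDKL}. A larger gain was obtained for H\"older continuous coefficients in \cite{Co,MSY} and for VMO coefficients by Nowak \cite{N1,N2}, who reached every order below $\sigma_s$ in the linear case. For equations of $p$-Laplace type we refer to \cite{DN}.

The closest earlier work on \eqref{eq} is by Auscher, Bortz, Egert and Saari \cite{ABES}. For linear equations with coefficients measurable in all variables, they proved that $\partial_tu\in L^2(0,T;H^{-s+\eps})$ for some small $\eps>0$. They point out that $\eps=s$ would be maximal regularity, which in general requires some smoothness in time. Our theorems say exactly how much.

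The principle that constant domains of fractional powers lower the required time regularity goes back to Sobolevskii and Kato \cite{Kato}. Fackler \cite{F2} established it for maximal regularity of linear problems. For linear equations, sufficiency of some exponent below $\frac12$ can thus also be derived from \cite{F2} and \cite{ABES}. To our knowledge, the critical moduli, the counterexamples, the order $1/\Lambda$ in Theorem \ref{thmLambda} and maximal regularity for nonlinear equations under these hypotheses are new.

\subsection{Approach}
Both directions rest on a correspondence between $\sigma$ derivatives for the elliptic equation and the H\"older exponent $1-\frac\sigma{2s}$ in time.

For sufficiency, we estimate time differences of $u$. The test function contains the Hilbert transform in time, a device of Kaplan \cite{Kap} that is also used in \cite{DZ,AE}. As in \cite{ABES}, derivatives can be moved from the test function to $u$ without differentiating the coefficient. Each derivative so moved improves the power of the time increment. No semigroup is involved, so nonlinear equations are covered.

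For necessity, we first construct stationary solutions with exactly $\sigma<\sigma_s$ derivatives. We choose a self-similar function $v$, write down a flux that cancels the singular part of $L_1v$, and divide the flux by $Dv$ to obtain the coefficient. We then let the jumps of length about $r$ oscillate in time with frequency about $r^{-2s}$. This turns the roughness of $v$ at scale $r$ into a large time derivative.

\subsection{Outline of the paper}
Section \ref{sob} collects facts on fractional Sobolev spaces. The elliptic estimates are proved in section \ref{ell} and the estimate for the time derivative in section \ref{time}. Section \ref{stat} contains the stationary examples and section \ref{oscil} the oscillating perturbations. The main results are deduced in section \ref{proofs}.

\subsection{Some notation}
The letters $c,C$ denote positive constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$. We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $\widehat v$ for the unitary Fourier transform. The norm of $H^\sigma$ is $\|(1+|\xi|^2)^{\sigma/2}\widehat v\|$. Spatial differences are denoted by
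$$\Delta_hv(x):=v(x+h)-v(x),\qquad\Delta_hA(x,y):=A(x+h,y+h)-A(x,y).$$

\section{Fractional Sobolev spaces}\label{sob}
For $0<\sigma<1$, Plancherel's theorem gives
\begin{equation}\label{semi}
[v]_\sigma^2:=\frac12\iint\frac{|Dv|^2}{|x-y|^{n+2\sigma}}\,dx\,dy=c_\sigma\int|\xi|^{2\sigma}|\widehat v|^2d\xi,\qquad c_\sigma:=\int\frac{1-\cos h_1}{|h|^{n+2\sigma}}\,dh .
\end{equation}
In particular, $L_1$ has the symbol $c_s|\xi|^{2s}$. For bounded symmetric $B$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{shift}
|\langle L_B^\Phi v,\varphi\rangle|\le\lambda\|B\|_{L^\infty}[v]_\sigma[\varphi]_{2s-\sigma}\qquad(s\le\sigma<\sigma_s).
\end{equation}
We also note that
\begin{equation}\label{avg}
r^{-n}\int_{|h|<r}|e^{ih\cdot\xi}-1|^2dh\asymp\min\{1,r|\xi|\}^2,
\end{equation}
and we put $\mathcal T_v(R):=\int_{|\xi|\ge R}|\widehat v|^2d\xi$.

\begin{lem}\label{nik}
Let $v\in H^s$, $s<\sigma<1$ and $Y:=\sup_{h\ne0}|h|^{s-\sigma}[\Delta_hv]_s<\infty$. Then $\|\Delta_hv\|\le CY|h|^\sigma$ for all $h$, and $\|v\|_{H^{\sigma'}}\le C(Y+\|v\|)$ for $0<\sigma'<\sigma$.
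\end{lem}

\begin{proof}
Averaging $[\Delta_hv]_s^2$ over $|h|<1/R$ and using \eqref{avg}, we get $\mathcal T_v(R)\le CY^2R^{-2\sigma}$ for all $R>0$. Now split $\int\min\{2,|h||\xi|\}^2|\widehat v|^2$ and $\|v\|_{H^{\sigma'}}^2$ into dyadic annuli.
\end{proof}

Our counterexamples must be equally rough at all scales.

\begin{defin}
A function $v\in L^2(\R^n)$ has exact order $\sigma\in(0,1)$ if
\begin{equation}\label{exact}
\iint_{|x-y|<r}|Dv|^2dx\,dy\asymp r^{n+2\sigma}\qquad(0<r\le1).
\end{equation}
\end{defin}

By \eqref{avg}, this is the same as
\begin{equation}\label{exactF}
\mathcal Q(r):=\int\min\{1,r|\xi|\}^2|\widehat v|^2d\xi\asymp r^{2\sigma}\qquad(0<r\le1).
\end{equation}

\begin{lem}\label{order}
\begin{enumerate}[label=(\roman*)]
\item If $v$ has exact order $\sigma$, then $\mathcal T_v(R)\asymp R^{-2\sigma}$ for $R\ge1$. In particular, $v\in H^{\sigma'}\setminus H^\sigma$ for all $\sigma'<\sigma$.
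\item Let $b>1$, $0<\sigma<1$ and $v=\sum_{k\ge0}v_k$. Suppose that for all $k$
$$\|v_k\|+b^{-k}\|\nabla v_k\|\le Cb^{-k\sigma},\qquad\iint_{|x-y|<Cb^{-k}}|Dv|^2dx\,dy\ge c\,b^{-k(n+2\sigma)} .$$
Then $v$ has exact order $\sigma$, and the series converges in $H^{\sigma'}$ for $\sigma'<\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $0<\kappa<1$ we have $\mathcal Q(\kappa/R)-\kappa^2\mathcal Q(1/R)\le\mathcal T_v(R)\le\mathcal Q(1/R)$. Apply \eqref{exactF} and take $\kappa$ small.

(ii) The upper bound in \eqref{exact} follows from $\|\Delta_hv\|\le C\sum_k\min\{1,b^k|h|\}b^{-k\sigma}\le C|h|^\sigma$. The lower bound holds because the left side of \eqref{exact} increases with $r$. Finally, $\|v_k\|_{H^{\sigma'}}\le Cb^{k(\sigma'-\sigma)}$ for $0\le\sigma'\le 1$ by interpolation.
\end{proof}

\section{Higher differentiability for the elliptic equation}\label{ell}
In this section $A\in\LL(\Lambda)$, $g\in L^2$, and $v\in H^s$ solves
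\begin{equation}\label{elleq}
v+L_A^\Phi v=g .
\end{equation}
Testing with $v$ gives $\|v\|_{H^s}\le C\|g\|$.

\subsection{Measurable coefficients}
We need the gain of \cite{KMS,Sch,ABES} with its correct dependence on $\Lambda$. It comes from a Neumann series, as in Meyers' theorem \cite{Me}.

\begin{lem}\label{meas}
Let $\Lambda_1:=\lambda\Lambda$, and let $0<\eps<\sigma_s-s$ satisfy
\begin{equation}\label{adm}
\varrho(\eps):=\frac{\Lambda_1^2-1}{\Lambda_1^2+1}\cdot\frac{\sqrt{c_{s+\eps}c_{s-\eps}}}{c_s}<1 .
\end{equation}
Then $\|v\|_{H^{s+\eps}}\le C\|g\|$ with $C=C(n,s,\Lambda_1,\eps)$. There is $c=c(n,s)>0$ such that $\eps=c/\Lambda_1$ is admissible.
\end{lem}

\begin{proof}
Replacing $A$ by $A\,\Phi(Dv)/Dv$ where $Dv\neq0$, we may assume that the equation is linear and $A\in\LL(\Lambda_1)$. Put $a:=\frac12(\Lambda_1+\Lambda_1^{-1})$, $B:=a-A$ and $\mathcal R:=(1+aL_1)^{-1}$. Then $|B|\le a\varrho(0)$ and $v=\mathcal Rg+\mathcal RL_Bv$.

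Let $e\in\{0,\eps\}$ and $w\in H^{s+e}$. By \eqref{semi}, \eqref{shift} and duality,
$$\big\||\xi|^{e-s}\widehat{L_Bw}\big\|\le a\,c_s\,\varrho(e)\,\big\||\xi|^{s+e}\widehat w\big\| .$$
The symbol of $\mathcal R$ is at most $(ac_s|\xi|^{2s})^{-1}$, so $[\mathcal RL_Bw]_{s+e}\le\varrho(e)[w]_{s+e}$. The case $e=0$ shows that $\sum_{j\ge0}(\mathcal RL_B)^j\mathcal Rg$ converges to $v$ in the seminorm $[\,\cdot\,]_s$. The case $e=\eps$ and Fatou's lemma then give $[v]_{s+\eps}\le(1-\varrho(\eps))^{-1}[\mathcal Rg]_{s+\eps}\le C\|g\|$.

The second factor in \eqref{adm} is a smooth even function of $\eps$ that equals $1$ at $0$, so it is $1+O(\eps^2)$. The first factor is at most $(1+2\Lambda_1^{-2})^{-1}$. This proves the last claim.
\end{proof}

Proposition \ref{large} below shows that for $n\ge2s$ the order $1/\Lambda$ cannot be improved.

\subsection{VMO coefficients}
The next estimate is a global $L^2$ counterpart of results in \cite{N1,N2,DN}. We give a direct proof by differences. As in \cite{N1}, the mean oscillation of $A$ is paired by H\"older's inequality with higher integrability of $Dv$. Away from the diagonal this integrability comes from the Sobolev--Poincar\'e inequality, as in \cite{KMS,N1}.

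\begin{lem}\label{vmo}
Assume that $\osc_A\le o$ for a nondecreasing function $o$ with $o(0+)=0$, and that $\|\Delta_hA\|_{L^\infty}\le M|h|$ for some $M$. Then for every $\sigma'<\sigma_s$
$$\|v\|_{H^{\sigma'}}\le C\|g\|,$$
where $C=C(n,s,\lambda,\Lambda,\sigma',o)$ does not depend on $M$.
\end{lem}

\begin{proof}
Fix $\sigma$ with $\max\{s,\sigma'\}<\sigma<\sigma_s$, and define $Y$ as in Lemma \ref{nik}. It suffices to show that $Y\le C\|g\|$.

Let $w:=\Delta_hv$ and $\rho:=|h|$. By \eqref{Phi}, there is $\widetilde A\in\LL(\lambda\Lambda)$ with
$$w+L_{\widetilde A}w=\Delta_hg-L^\Phi_{\Delta_hA}v .$$
We test with $w$ and use $\langle\Delta_hg,w\rangle=\langle g,\Delta_{-h}w\rangle\le C\rho^s\|g\|[w]_s$. This gives
\begin{equation}\label{diffen}
[w]_s^2\le C\rho^{2s}\|g\|^2+C\iint|\Delta_hA||Dv||Dw|\,d\nu .
\end{equation}
In particular, $[w]_s\le C(\rho^s+M\rho)\|g\|$. Since also $[w]_s\le2[v]_s$ and $0<\sigma-s<s$, the number $Y$ is finite. By Lemma \ref{nik},
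\begin{equation}\label{incr}
\|\Delta_zv\|\le CY|z|^\sigma,\qquad\|\Delta_zw\|\le CY\min\{|z|,\rho\}^\sigma .
\end{equation}

Let $K\ge1$ and $\Omega:=\{\rho/K\le|x-y|\le K\rho\}$. By \eqref{incr}, the part of the integral in \eqref{diffen} outside $\Omega$ is at most
$$CY^2\Big(\int_{|z|<\rho/K}\frac{|z|^{2\sigma}}{|z|^{n+2s}}dz+\int_{|z|>K\rho}\frac{|z|^\sigma\rho^\sigma}{|z|^{n+2s}}dz\Big)\le C\big(K^{2s-2\sigma}+K^{\sigma-2s}\big)\rho^{2\sigma-2s}Y^2 .$$

Next, cover $\Omega$ by sets $B_i\times B_i$, where the balls $B_i$ have radius $\ell=C(n)K\rho\ge\rho$ and bounded overlap. By the fractional Sobolev--Poincar\'e inequality (see \cite{DPV}), there is $p=p(n,s)>2$ with
$$\Big(\frac1{|B_i|^2}\iint_{B_i\times B_i}|Dv|^p\,dx\,dy\Big)^{2/p}\le C\ell^{2s-n}\iint_{B_i\times B_i}|Dv|^2d\nu .$$
The function $|\Delta_hA|$ is bounded by $\Lambda$, and its mean over $B_i\times B_i$ is at most $Co(2\ell)$. On $\Omega$ the density of $\nu$ is at most $(K/\rho)^{n+2s}$. H\"older's inequality, summation over $i$ and \eqref{incr} therefore yield
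$$\iint_\Omega|\Delta_hA|^2|Dv|^2d\nu\le C_K\,o(2\ell)^{1-\frac2p}\iint_{|x-y|<2\ell}|Dv|^2d\nu\le C_K\,o(2\ell)^{1-\frac2p}\rho^{2\sigma-2s}Y^2 .$$

We insert both bounds into \eqref{diffen}, using Young's inequality on $\Omega$. For $\rho\le1$ this gives
$$\rho^{2s-2\sigma}[w]_s^2\le C\|g\|^2+\Big(CK^{2s-2\sigma}+CK^{\sigma-2s}+C_K\,o(2\ell)^{1-\frac2p}\Big)Y^2 .$$
Choose first $K$ and then $\rho_0\le1$ such that the bracket is at most $\frac12$ for $\rho\le\rho_0$. For $\rho>\rho_0$ use $[w]_s\le C\|g\|$. Taking the supremum over $h$ gives $Y^2\le C\|g\|^2+\frac12Y^2$, and the claim follows.
\end{proof}

\section{An a priori estimate for the time derivative}\label{time}
The following observation allows us to regularize coefficients.

\begin{lem}\label{stab}
Let $A_j,A$ be coefficients with values in $\LL(\Lambda)$ such that $A_j\to A$ almost everywhere. Let $u_j,u$ be the solutions of \eqref{eq} with the same $\Phi$, $f$ and $u_0$. Then
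$$\|\partial_tu\|_{L^2(0,T;L^2)}\le\liminf_{j\to\infty}\|\partial_tu_j\|_{L^2(0,T;L^2)},$$
where the value $\infty$ is allowed.
\end{lem}

\begin{proof}
Testing the difference of the equations with $u_j-u$ gives
$$\sup_t\|u_j(t)-u(t)\|^2\le C\int_0^T\!\!\iint|A_j-A|^2|Du|^2d\nu\,dt .$$
The right side tends to $0$ by dominated convergence. Now use weak lower semicontinuity of the norm.
\end{proof}

In the next statement time runs over the whole line, and $L^2X$ stands for $L^2(\R;X)$.

\begin{prop}\label{apriori}
Let $A:\R\to\LL(\Lambda)$ be Lipschitz with respect to the $L^\infty$ norm. Let $g\in L^2L^2$, and let $u\in L^2H^s\cap H^1(\R;H^{-s})$ solve
\begin{equation}\label{line}
\partial_tu+u+L^\Phi_{A(t)}u=g .
\end{equation}
Then $\partial_tu\in L^2L^2$. Moreover, let $s<\sigma<\sigma_s$ and $\gamma>1-\frac\sigma{2s}$, and assume that $\|A(t+\tau)-A(t)\|_{L^\infty}\le M\tau^\gamma$ for all $t\in\R$ and $0<\tau\le1$. Then
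\begin{equation}\label{apest}
\|\partial_tu\|_{L^2L^2}\le C\big(\|g\|_{L^2L^2}+M\|u\|_{L^2H^\sigma}\big),\qquad C=C(n,s,\lambda,\Lambda,\sigma,\gamma).
\end{equation}
\end{prop}

\begin{proof}
In this proof, the hat denotes the Fourier transform in time. Testing \eqref{line} with $u$ gives $\|u\|_{L^2H^s}\le C\|g\|_{L^2L^2}$.

For $0<\tau\le1$, let $w:=u(\cdot+\tau)-u$ and $B:=A(\cdot+\tau)-A$. By \eqref{Phi},
\begin{equation}\label{weq}
\partial_tw+w+L_{\widetilde A(t)}w=g(\cdot+\tau)-g-L^\Phi_{B(t)}u
\end{equation}
for some measurable $\widetilde A$ with values in $\LL(\lambda\Lambda)$. Put
$$W(\tau)^2:=\int|\omega|\,\|\widehat w(\omega)\|^2d\omega+\|w\|_{L^2H^s}^2,\qquad G(\tau)^2:=\int\frac{|e^{i\omega\tau}-1|^2}{|\omega|}\|\widehat g(\omega)\|^2d\omega .$$
Here $W(\tau)<\infty$ because $w\in L^2H^s\cap H^1(\R;H^{-s})$. The integral $\int_0^1|e^{i\omega\tau}-1|^2\tau^{-2}d\tau$ is at most $C|\omega|$, and it is at least $c|\omega|$ if $|\omega|\ge1$. Hence
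\begin{equation}\label{tauint}
\int_0^1G^2\,\frac{d\tau}{\tau^2}\le C\|g\|_{L^2L^2}^2,\qquad\|\partial_tu\|_{L^2L^2}^2\le\|u\|_{L^2L^2}^2+C\int_0^1W^2\,\frac{d\tau}{\tau^2}.
\end{equation}

Let $\mathcal H$ be the Fourier multiplier $i\sgn\omega$. It preserves real functions and the $L^2$ norm in time of every Hilbertian seminorm in space. Test \eqref{weq} with $w+\kappa\mathcal Hw$, where $\kappa:=\frac12(\lambda\Lambda)^{-2}$. The time derivative contributes $\kappa\int|\omega|\|\widehat w\|^2d\omega$. The other two terms on the left contribute at least $\int\big(\|w\|^2+(2\lambda\Lambda)^{-1}[w]_s^2\big)dt$. The term containing $g$ is at most $2GW$. With \eqref{shift}, we obtain for $s\le\sigma<\sigma_s$
\begin{equation}\label{West}
W^2\le CG^2+C\|B\|_{L^\infty}\|u\|_{L^2H^\sigma}\|w\|_{L^2H^{2s-\sigma}} .
\end{equation}
For $\sigma=s$, the Lipschitz continuity of $A$ gives $W^2\le CG^2+C'\tau^2$ with some finite $C'$. Thus $Z:=\|\partial_tu\|_{L^2L^2}$ is finite by \eqref{tauint}.

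Now let $\sigma$ and $\gamma$ be as in the statement. We may assume that $U:=M\|u\|_{L^2H^\sigma}$ is finite. Put $\vartheta:=\frac\sigma s-1\in(0,1)$ and $\beta:=\gamma+\frac\sigma{2s}-1>0$. Since $\|w\|_{L^2L^2}\le\tau Z$, interpolation yields
$$\|w\|_{L^2H^{2s-\sigma}}\le(\tau Z)^\vartheta W^{1-\vartheta}\le\tau^{\frac\sigma{2s}}\big(Z+\tau^{-1/2}W\big).$$
By \eqref{West} and Young's inequality,
$$W^2\le C\big(G^2+\tau^{1+\beta}UZ+\tau^{1+2\beta}U^2\big).$$
Hence \eqref{tauint} gives $Z^2\le C(\|g\|_{L^2L^2}^2+UZ+U^2)$, which implies \eqref{apest}.
\end{proof}

\section{Irregular stationary solutions}\label{stat}

\begin{defin}
Let $s<\sigma<\sigma_s$. An irregular pair of order $\sigma$ consists of a time-independent $A$ in some class $\LL(\Lambda)$ and a function $v$ of exact order $\sigma$ with $L_Av\in L^2$.
\end{defin}

\subsection{Prescribing the flux}
Let $v\in H^s$, and let $F$ be a measurable function on $\R^{2n}$ with
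\begin{equation}\label{fluxbd}
|F(x,y)|\le M\,|Dv(x,y)|\,|x-y|^{-n-2s}.
\end{equation}
Define
$$E_F(x,y):=-\frac{F(x,y)-F(y,x)}{Dv(x,y)}\,|x-y|^{n+2s},$$
with $E_F:=0$ where $Dv=0$. Then $E_F$ is symmetric, $|E_F|\le2M$, and $E_F\ge0$ if $F\,Dv\le0$ everywhere. Since $D\varphi$ is antisymmetric,
\begin{equation}\label{flux}
\langle L_{1+E_F}v,\varphi\rangle=\langle L_1v,\varphi\rangle-\iint F\,D\varphi\,dx\,dy\qquad(\varphi\in H^s),
\end{equation}
and the integral converges absolutely. All coefficients in this section arise in this way.

\subsection{Coefficients close to a constant}

\begin{prop}\label{small}
For every $\delta_0>0$ there is an irregular pair $(A,v)$, of some order $\sigma\in(s,\sigma_s)$, with $\|A-1\|_{L^\infty}\le\delta_0$.
\end{prop}

\begin{proof}
\emph{Step 1: Reduction to $n=1$.} Let $(A,v)$ be such a pair on $\R$, and let $n\ge2$. Write $x=(x_1,x')$, fix $0\ne\chi\in C_c^\infty(\R^{n-1})$, and put
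$$A^*(x,y):=A(x_1,y_1),\qquad v^*(x):=v(x_1)\chi(x').$$
By \eqref{exactF}, $v^*$ has the same exact order as $v$. For $A_\eps:=A\,1_{\{|x_1-y_1|>\eps\}}$, all integrals converge absolutely, and
\begin{align*}
L_{A_\eps^*}v^*(x)={}&c(n,s)\,\chi(x')\,L_{A_\eps}v(x_1)\\
&+\frac12\int A_\eps(x_1,x_1+h_1)\,v(x_1+h_1)\,\frac{2\chi(x')-\chi(x'+h')-\chi(x'-h')}{|h|^{n+2s}}\,dh .
\end{align*}
By Minkowski's inequality, the last term is bounded in $L^2(\R^n)$ uniformly in $\eps$. Letting $\eps\to0$ in the sense of distributions gives $L_{A^*}v^*\in L^2$.

From now on $n=1$. For small $\delta>0$, we construct $v$ and $F$ such that \eqref{fluxbd} holds with $M\le C(s)\delta$ and $(1+E_F,v)$ is an irregular pair.

\emph{Step 2: The case $s\ge\frac12$.} We use a singular quasisymmetric map of the type constructed by Kahane \cite{Kah}. Let $\zeta_0(x):=x$. Given $\zeta_k$, consider each $4$-adic interval $I\subset[0,1]$ of length $4^{-k}$. Multiply the slope of $\zeta_k$ on the four quarters of $I$ by
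$$1,\quad1+\delta,\quad1-\delta,\quad1,$$
keeping the values at the endpoints of $I$. This defines $\zeta_{k+1}$, which equals $x$ outside $[0,1]$. Define $\sigma$ by $4^{2-2\sigma}=1+\delta^2/2$, so that $s<\sigma<1$ for small $\delta$. Then
$$\int_0^1|\zeta_k'|^2=4^{2k(1-\sigma)},\qquad|\zeta_{k+1}-\zeta_k|\le\delta4^{-k}\zeta_k',\qquad|\zeta_{k+1}'-\zeta_k'|\le\delta\zeta_k' .$$
The functions $\zeta_k$ converge to a nondecreasing function $\zeta$, and $|\zeta-\zeta_k|\le2\delta4^{-k}\zeta_k'$.

Take $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-2,3]$, and set $v^\circ(x):=\zeta(x)-x$ and $v(x):=v^\circ(x)+x\chi(x)$. If $y$ and $x$ lie in the first and last quarter of an interval $I$ as above, then $Dv(x,y)\ge\frac12|I|\,\zeta_k'|_I$. Hence
$$\iint_{|x-y|<4^{-k}}|Dv|^2dx\,dy\ge c\,4^{-3k}\int_0^1|\zeta_k'|^2=c\,4^{-k(1+2\sigma)} .$$
By Lemma \ref{order}(ii), $v$ has exact order $\sigma$. In particular, $v,v^\circ\in H^s$.

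Consider the third difference
$$Pw(x,y):=3w(x)-3w(y)-w(2x-y)+w(2y-x),$$
which annihilates affine functions. We claim that
\begin{equation}\label{qs}
|Pv^\circ|\le C\delta|Dv|\qquad\text{for }0<|x-y|\le1 .
\end{equation}
The left side vanishes unless $x,y\in[-2,3]$, and there $Dv=D\zeta$. Also $Pv^\circ=P\zeta$. Because the two outer factors above equal $1$, induction shows that the slopes of $\zeta_k$ on adjacent $4$-adic intervals of length $4^{-k}$ in $\R$ have ratio at most $\frac{1+\delta}{1-\delta}$. Choose $k$ with $4^{-k-1}<|x-y|\le4^{-k}$. The interval between $2x-y$ and $2y-x$ is covered by four consecutive such intervals. On it, $\zeta$ therefore differs from an affine function of some slope $d>0$ by at most $C\delta d|x-y|$. Thus $|P\zeta|\le C\delta d|x-y|$ and $|D\zeta|\ge\frac12d|x-y|$, which proves \eqref{qs}.

Apply Plancherel's theorem in the variable $\frac{x+y}2$, with $z=x-y$ fixed. Since
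$$2\Big(3\sin\frac{\xi z}2-\sin\frac{3\xi z}2\Big)\sin\frac{\xi z}2=4(1-\cos\xi z)-(1-\cos2\xi z),$$
we obtain
$$\frac12\iint Pv^\circ\,D\varphi\,d\nu=(4-4^s)\langle L_1v^\circ,\varphi\rangle .$$
Now let
$$F(x,y):=\frac{Pv^\circ(x,y)}{2(4-4^s)|x-y|^{1+2s}}\,1_{\{|x-y|\le1\}} .$$
By \eqref{qs}, \eqref{fluxbd} holds with $M\le C(s)\delta$. By \eqref{flux},
$$\langle L_{1+E_F}v,\varphi\rangle=\langle L_1(x\chi),\varphi\rangle+\frac1{2(4-4^s)}\iint_{|x-y|>1}Pv^\circ\,D\varphi\,d\nu .$$
The right side is bounded by $C\|\varphi\|$, so $L_{1+E_F}v\in L^2$.

\emph{Step 3: A building block for $s<\frac12$.} Let $J_0:=(\frac14,\frac34)$. For $q\in C_c^\infty(J_0)$ with $|q|\le1$ and $\int q=0$, let $\psi=c(s)\,|\cdot|^{2s-1}*q$ be the solution of $L_1\psi=q$. It is smooth, and
\begin{equation}\label{tail}
|\psi(x)|+|\psi'(x)|\le C(s)(1+|x|)^{2s-2}\qquad\text{for }x\notin(\tfrac18,\tfrac78).
\end{equation}
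Consider the continuous function
$$\Theta(x):=\int_0^1\frac{|D\psi(x,y)|}{|x-y|^{1+2s}}\,dy\qquad(0\le x\le1).$$
We claim that $\int_0^1\Theta$ can be made arbitrarily large.

Let $\xi_j:=4^{j+1}\pi$ and $S(x):=\sum_{j=1}^m\cos\xi_jx$. By lacunarity, $\int_{J_0}S=0$, $\int_{J_0}S^2=m/4$ and $\int_{J_0}S^4\le Cm^2$. H\"older's inequality gives $\int_{J_0}|S|\ge c\sqrt m$. Approximating $\frac14\sgn S$ minus its mean on $J_0$, we find an admissible $q$ with $\int qS\ge c\sqrt m$. Thus $\sum_{j\le m}|\widehat q(\xi_j)|\ge c\sqrt m$. For $1/\xi_j\le h\le2/\xi_j$ we have
$$\|\Delta_h\psi\|_{L^1}\ge c|\widehat\psi(\xi_j)|\ge c\,\xi_j^{-2s}|\widehat q(\xi_j)| .$$
Integrating over these disjoint ranges of $h$ gives $\iint_{|x-y|<1/8}|D\psi|\,d\nu\ge c\sqrt m$. By \eqref{tail} and $2s<1$, the pairs outside $[0,1]^2$ contribute at most $C(s)$. This proves the claim.

Since $\int_0^1\Theta\le2\sup_{\ell>0}\ell\,|\{\Theta>\ell\}|^{1/2}$, for any $K$ we can fix $q$ and $\ell$ such that the open set $X:=\{x\in(0,1):\Theta(x)>\ell\}$ satisfies $\ell|X|^{1/2}\ge K$. In particular, $\ell\ge K$. We take $K\ge2/\delta$, and also large in terms of $s$. With $\Gamma:=\delta\ell$, we then have $\Gamma^2|X|\ge4$.

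\emph{Step 4: Iteration of the building block.} Let $b$ be a large integer, chosen after $q$ and $\ell$. Let $\mathcal I_1$ be the family of intervals $[\frac ib,\frac{i+1}b]$ contained in $X$. Their number $N$ is at least $b|X|/2$. For an interval $I$, let $S_I$ be the increasing affine map of $[0,1]$ onto $I$. Put $\mathcal I_0:=\{[0,1]\}$ and $\mathcal I_{k+1}:=\{S_I(J):I\in\mathcal I_k,\ J\in\mathcal I_1\}$, and define
$$v_k:=\Gamma^kb^{-2sk}\sum_{I\in\mathcal I_k}\psi\circ S_I^{-1},\qquad v:=\sum_{k\ge0}v_k .$$
Then $L_1v_k=\Gamma^k\sum_{I\in\mathcal I_k}q\circ S_I^{-1}$. Define $\sigma$ by $b^{2s-\sigma}=\Gamma(N/b)^{1/2}$. This number lies in $[\sqrt2,\Gamma]$, so $s<\sigma<2s$ for large $b$. By \eqref{tail}, the quantity $C_\psi:=\sup_x\sum_{i\in\mathbb Z}(|\psi|+|\psi'|)(x-i)$ is finite. Hence the series converges uniformly, and
\begin{equation}\label{vk}
\|v_k\|+b^{-k}\|v_k'\|\le C\,\Gamma^kb^{-2sk}(N/b)^{k/2}=Cb^{-k\sigma}.
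\end{equation}

Fix $I\in\mathcal I_k$, and consider $\widetilde v:=\Gamma^{-k}b^{2sk}\,v\circ S_I$ on $[0,1]$. Write $\widetilde v=\psi+e_1+e_2$, where $e_1$ collects the other terms of generation at most $k$ and $e_2$ those of later generations. By \eqref{tail},
$$|e_1'|\le C(s)+C_\psi\sum_{j\ge1}(\Gamma^{-1}b^{2s-1})^j,\qquad|e_2|\le C_\psi\sum_{j\ge1}(\Gamma b^{-2s})^j .$$
Both sums tend to $0$ as $b\to\infty$. Fix $\rho>0$, independent of $b$, such that the region $|x-y|\le\rho$ contributes at most $1$ to $\Theta(x)$ for every $x$. For $J\in\mathcal I_1$ with center $x_J$, it follows that
\begin{equation}\label{pull}
\int_{\{y\in[0,1]:\,|y-x_J|>\rho\}}\ \inf_{x\in J}\frac{|D\widetilde v(x,y)|}{|x-y|^{1+2s}}\,dy\ge\Theta(x_J)-1-C(s)-o(1)\ge\frac\ell2 .
\end{equation}
Here $C(s)$ accounts for $e_1$, and $o(1)\to0$ as $b\to\infty$ uniformly in $k$, $I$ and $J$. The last inequality holds by the choice of $K$. We now fix $b>1/\rho$ large enough for all of the above.

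By \eqref{pull}, $\iint_{[0,1]^2}|D\widetilde v|^2\ge c$ with $c>0$ independent of $k$ and $I$. Summing over $I$ gives
$$\iint_{|x-y|<b^{-k}}|Dv|^2dx\,dy\ge c\,N^kb^{-2k}\,\Gamma^{2k}b^{-4sk}=c\,b^{-k(1+2\sigma)} .$$
By \eqref{vk} and Lemma \ref{order}(ii), $v$ has exact order $\sigma$ and its series converges in $H^s$.

For $J\in\mathcal I_{k+1}$ with parent $I\in\mathcal I_k$, let $p_J$ be the probability density on $I\setminus J$ proportional to
$$y\mapsto\inf_{x\in J}|Dv(x,y)|\,|x-y|^{-1-2s}.$$
This function is bounded, and by \eqref{pull} its integral is at least $\Gamma^k\ell/2$. Define
$$F(x,y):=\sum_{k\ge0}\ \sum_{J\in\mathcal I_{k+1}}\Gamma^{k+1}q(S_J^{-1}x)\,p_J(y).$$
The sets $J\times(I\setminus J)$ are disjoint up to null sets, so \eqref{fluxbd} holds with $M=2\Gamma/\ell=2\delta$. Since $\int q=0$ and $\int p_J=1$,
$$\iint F\,D\varphi\,dx\,dy=\sum_{k\ge1}\langle L_1v_k,\varphi\rangle .$$
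By \eqref{flux}, $L_{1+E_F}v=L_1v_0=q\in L^2$.
\end{proof}

\subsection{Coefficients of large contrast}
The next example is singular on a Cantor set of dimension $n-2s$. For local problems, singular sets of this kind occur in the work of Fonseca, Mal\'y and Mingione \cite{FMM}.

\begin{prop}\label{large}
Let $n\ge2s$. For every $0<\eps<\sigma_s-s$ there is an irregular pair $(A,v)$ of order $s+\eps$ with $1\le A\le C_0\eps^{-2}$, where $C_0=C_0(n,s)$.
\end{prop}

\begin{proof}
All constants in this proof depend only on $n$ and $s$.

\emph{Step 1: The function.} If $n>2s$, let $N:=2^n$ and $r:=2^{-n/(n-2s)}<\frac12$. If $n=2s$, let $N:=1$ and $r:=\frac13$. In both cases
\begin{equation}\label{crit}
Nr^{n-2s}=1 .
\end{equation}
Choose maps $S_i(x)=rx+z_i$, $1\le i\le N$, that send $Q:=[0,1]^n$ to disjoint cubes $Q_i$ in the interior of $Q$. Put $U:=\bigcup_iQ_i$ and $G:=Q\setminus U$. Fix a smooth function $\psi$ with compact support in the interior of $G$ such that $|\psi|\le1$ and $\psi=\pm1$ on two balls $B^\pm$.

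For a word $w=i_1\dots i_k$ of length $|w|=k\ge0$, let $S_w:=S_{i_1}\circ\dots\circ S_{i_k}$. Denote by $Q_w,G_w,B_w^\pm$ the images of $Q,G,B^\pm$ under $S_w$. The sets $G_w$ are disjoint, and they cover $Q$ up to a null set because $Nr^n<1$. With $\theta:=r^\eps$, define
$$v_k:=\theta^k\sum_{|w|=k}\psi\circ S_w^{-1},\qquad v:=\sum_{k\ge0}v_k .$$
By \eqref{crit}, $\|v_k\|+r^k\|\nabla v_k\|\le Cr^{k(s+\eps)}$ and
$$\sum_{|w|=k}\iint_{B_w^+\times B_w^-}|Dv|^2dx\,dy=c\,r^{k(n+2s+2\eps)} .$$
So $v$ has exact order $s+\eps$ by Lemma \ref{order}(ii).

By \eqref{crit} again, $\|L_1v_k\|_{L^1}\le C\theta^k$. Hence $g:=L_1v=\sum_kL_1v_k$ belongs to $L^1$. We claim that
\begin{equation}\label{gbd}
|g|\le C\theta^kr^{-2sk}\qquad\text{on }G_w,\quad|w|=k .
\end{equation}
Indeed, $|v_j|\le\theta^j$ and $|\nabla^2v_j|\le C\theta^jr^{-2j}$ imply $|L_1v_j|\le C\theta^jr^{-2sj}$ everywhere. Since $\theta r^{-2s}\ge r^{-s}$, the terms with $j\le k+1$ have a sum bounded as in \eqref{gbd}. The function $\sum_{j\ge k+2}|v_j|$ is at most $\theta^k$ and vanishes within distance $cr^k$ of $G_w$, so the remaining terms obey the same bound. The same argument shows that $g$ is bounded outside $U$. Thus $g\in L^2(\R^n\setminus U)$.

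\emph{Step 2: The flux.} Let $g^\pm$ be the positive and negative parts of $g$, and put
$$p_w^\pm:=\frac{1_{B_w^\pm}}{|B_w^\pm|},\qquad m_w^\pm:=\int_{Q_w}g^\pm,\qquad h_w^\pm:=g^\pm1_{G_w}+\sum_{i=1}^Nm_{wi}^\pm\,p_w^\pm .$$
Then $h_w^\pm\ge0$ vanishes outside $G_w$ and has integral $m_w^\pm$. For $|w|=k$, \eqref{crit} and \eqref{gbd} give
\begin{equation}\label{mbd}
m_w^\pm\le C\sum_{j\ge k}N^{j-k}r^{j(n-2s)}\theta^j=C\,\frac{\theta^kr^{k(n-2s)}}{1-\theta},\qquad h_w^\pm\le C\,\frac{\theta^kr^{-2sk}}{1-\theta}.
\end{equation}
Let $w'$ denote $w$ without its last letter, and define
$$F(x,y):=\sum_{|w|\ge1}\Big(h_w^+(x)\,p_{w'}^+(y)-h_w^-(x)\,p_{w'}^-(y)\Big).$$
The terms live on the disjoint sets $G_w\times B_{w'}^\pm$. On such a set, with $|w|=k$, we have $|x-y|\le Cr^k$ and
$$\mp Dv(x,y)\ge\theta^{k-1}-\theta^k .$$
Hence $F\,Dv\le0$, and by \eqref{mbd} the bound \eqref{fluxbd} holds with $M\le C(1-\theta)^{-2}\le C\eps^{-2}$. Therefore $A:=1+E_F$ satisfies $1\le A\le C_0\eps^{-2}$.

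By \eqref{mbd}, $\sum_wm_w^\pm<\infty$. The following sums thus converge in $L^1$ and telescope:
$$\sum_{|w|\ge1}\big(h_w^\pm-m_w^\pm p_{w'}^\pm\big)=g^\pm1_U-p_\emptyset^\pm\int_Ug^\pm .$$
Using \eqref{flux} with $\varphi\in C_c^\infty$, we conclude that
$$L_Av=g\,1_{\R^n\setminus U}+p_\emptyset^+\int_Ug^+-p_\emptyset^-\int_Ug^-\in L^2 .\qedhere$$
\end{proof}

\section{Oscillating perturbations}\label{oscil}
In this section the equation is linear. For an open interval $I\subset(0,T)$, let $\mathfrak M(A;I)\in[0,\infty]$ be the best constant in
$$\|\partial_tu\|_{L^2(I;L^2)}\le\mathfrak M(A;I)\,\|f\|_{L^2(I;L^2)},$$
where $f\in L^2(I;L^2)$ and $u$ solves $\partial_tu+L_{A(t)}u=f$ on $I$ with initial value zero. Extending $f$ by zero shows that $\mathfrak M(A;I)\le\mathfrak M(A;(0,T))$. By the closed graph theorem, we obtain the following criterion:
\begin{equation}\label{cg}
\text{if }\sup_I\mathfrak M(A;I)=\infty,\text{ then maximal regularity fails with }u_0=0 .
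\end{equation}

\begin{prop}\label{pert}
Let $(A_0,v)$ be an irregular pair of order $\sigma$, and let $\mu$ be a modulus that is not $O(\tau^{1-\sigma/(2s)})$. Let $I\subset(0,T)$ be an open interval, and let $\eta,K>0$. Then there are $\alpha\in C_c^\infty(I)$ and a symmetric measurable function $\beta:\R^{2n}\to[0,1]$ such that $A:=A_0+\alpha(t)\beta$ is a coefficient and
$$|\alpha|\le\eta,\qquad|\alpha(t)-\alpha(t')|\le\eta\,\mu(|t-t'|),\qquad\mathfrak M(A;I)>K .$$
\end{prop}

\begin{proof}
For $0<r\le1$, let $\beta:=1_{\{r\le|x-y|\le2r\}}$. The operator $L_\beta$ is a Fourier multiplier with symbol
$$\int_{r\le|h|\le2r}\frac{1-\cos(h\cdot\xi)}{|h|^{n+2s}}\,dh\asymp r^{-2s}\min\{1,r|\xi|\}^2 .$$
Put $g:=L_\beta v$. By Lemma \ref{order}(i), a dyadic decomposition and $s<\sigma<1$,
$$\|g\|^2\ge cr^{-4s}\,\mathcal T_v(1/r)\ge cr^{2\sigma-4s},\qquad[g]_s^2\le Cr^{-4s}\int|\xi|^{2s}\min\{1,r|\xi|\}^4|\widehat v|^2d\xi\le Cr^{2\sigma-6s}.$$
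Here and below, constants do not depend on $r$. Consequently, for a suitable $C_1$,
$$\langle L_{A_0}g,g\rangle\le\omega\|g\|^2,\qquad\text{where }\omega:=C_1r^{-2s}.$$
Regard $L_{A_0}$ as a nonnegative self-adjoint operator in complex $L^2$. By Chebyshev's inequality, at least half of the spectral measure of $g$ lies in $[0,2\omega]$. Thus $z:=(i\omega+L_{A_0})^{-1}g$ satisfies
\begin{equation}\label{zbd}
\omega\|z\|\ge\frac{\|g\|}{\sqrt{10}}\ge c\,\omega^{1-\frac\sigma{2s}} .
\end{equation}
The function $w(t):=\operatorname{Re}(e^{i\omega t}z)$ solves $\partial_tw+L_{A_0}w=\cos(\omega t)\,g$.

Fix $0\ne\chi\in C_c^\infty(I)$ and $\widetilde\chi\in C_c^\infty(I)$ with $0\le\widetilde\chi\le1$ and $\widetilde\chi=1$ on the support of $\chi$. Define
$$a:=\frac\eta2\,\mu(1/\omega),\qquad\alpha(t):=a\,\widetilde\chi(t)\cos(\omega t),\qquad u:=\chi\,(v-aw).$$
For large $\omega$, $A$ is a coefficient and $|\alpha|\le\eta$. By the concavity of $\mu$, we then also have
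$$|\alpha(t+\tau)-\alpha(t)|\le2a\min\{1,\omega\tau\}\le\eta\mu(\tau).$$
In $f:=\partial_tu+L_{A(t)}u$ the two terms $\pm a\chi\cos(\omega t)g$ cancel, and
$$f=\chi'v+\chi L_{A_0}v-a\chi'w-a^2\chi\cos(\omega t)L_\beta w .$$
Put $Z:=a\omega\|z\|$. Since $L_\beta$ has norm at most $C\omega$ on $L^2$,
$$\|f\|_{L^2(I;L^2)}\le C\big(1+(\omega^{-1}+a)Z\big).$$
On the other hand,
$$\int\chi^2\|\partial_tw\|^2dt\ge\frac12\,\omega^2\|z\|^2\Big(\int\chi^2dt-\Big|\int\chi^2e^{2i\omega t}dt\Big|\Big),$$
and the last integral tends to $0$ as $\omega\to\infty$. Hence $\|\partial_tu\|_{L^2(I;L^2)}\ge cZ-C$ for large $\omega$.

By \eqref{zbd} and the assumption on $\mu$, there is a sequence $\omega\to\infty$ along which $Z\to\infty$. Since $a\to0$, the ratio of $\|\partial_tu\|_{L^2(I;L^2)}$ to $\|f\|_{L^2(I;L^2)}$ tends to infinity along this sequence.
\end{proof}

\begin{cor}\label{fail}
Let $(A_0,v)$ and $\mu$ be as in Proposition \ref{pert}. Then arbitrarily close to $A_0$ in $L^\infty$ there are coefficients with time modulus $\mu$ for which maximal regularity fails with $u_0=0$.
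\end{cor}

\begin{proof}
Take disjoint intervals $I_k\subset(0,T)$, $k\ge1$, and a small $\eta\le1$. Apply Proposition \ref{pert} with $I_k$, $2^{-k}\eta$ and $K=k$ to get $\alpha_k,\beta_k$. Then $A:=A_0+\sum_k\alpha_k\beta_k$ has time modulus $\mu$, and $|A-A_0|\le\eta$. Since $\mathfrak M(A;I_k)>k$, the claim follows from \eqref{cg}.
\end{proof}

\section{Proofs of the main results}\label{proofs}
We first prove all positive statements at once.

\begin{thm}\label{suff}
Let $A$ be a coefficient with values in $\LL(\Lambda)$ that is $\gamma$-H\"older in time. Then \eqref{MRest} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $\gamma>\frac12-\frac\eps{2s}$, where $\eps$ is admissible in Lemma \ref{meas}.
\item $\gamma>\gamma_s$, and $A$ is VMO in space.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a), put $\sigma':=s+\eps$. In case (b), choose $\sigma'\in(s,\sigma_s)$ with $\gamma>1-\frac{\sigma'}{2s}$. In both cases we can then fix $\sigma\in(s,\sigma')$ with $\gamma>1-\frac\sigma{2s}$.

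\emph{Step 1: Regularization.} Extend $A$ by $A(0)$ for $t<0$ and by $A(T)$ for $t>T$. In case (b), the function $o:=\sup_t\osc_{A(t)}$ satisfies $o(0+)=0$, because $\{A(t)\}$ is compact in $L^\infty$. Let $\phi_j$ be standard mollifiers on $\R^{1+n}$, and put
$$A_j(t,x,y):=\int A(t-\tau,x-h,y-h)\,\phi_j(\tau,h)\,d\tau\,dh .$$
These coefficients take values in $\LL(\Lambda)$ and have the same H\"older bound in time as $A$. In case (b), they satisfy $\osc_{A_j(t)}\le o$. Each $A_j$ is Lipschitz in $t$ and satisfies $|\Delta_hA_j(t)|\le M_j|h|$. A subsequence converges to $A$ almost everywhere. By Lemma \ref{stab}, it suffices to prove \eqref{MRest} for $A_j$ with a constant independent of $j$.

We restrict $A_j$ to $[0,T]$, extend it by its endpoint values again, and call the result $A$. Let $u$ be the corresponding solution.

\emph{Step 2: Extension to the line.} Let $\Psi$ be the primitive of $\Phi$ with $\Psi(0)=0$. The equation
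$$\partial_tz+z+L_{A(0)}^\Phi z=0,\qquad z(0)=u_0,$$
is the $L^2$ gradient flow of the nonnegative, convex, lower semicontinuous functional
$$\mathcal J(z):=\frac12\|z\|^2+\frac12\iint A(0)\,\Psi(Dz)\,d\nu .$$
For such flows, $\int_0^\infty\|\partial_tz\|^2dt\le\mathcal J(u_0)$, see \cite[Chapter III]{Br}. Here $\mathcal J(u_0)\le C\|u_0\|_{H^s}^2$.

Set $u(t):=z(-t)$ for $t<0$. For $t>T$, continue $u$ as the solution of $\partial_tu+u+L^\Phi_{A(T)}u=0$. By the energy estimate, $u\in L^2H^s\cap H^1(\R;H^{-s})$. It solves \eqref{line} with
$$g(t)=\begin{cases}-2(\partial_tz)(-t),&t<0,\\ f(t)+u(t),&0<t<T,\\ 0,&t>T,\end{cases}$$
and $\|g\|_{L^2L^2}\le C(\|f\|_{L^2(0,T;L^2)}+\|u_0\|_{H^s})$.

\emph{Step 3: Absorption.} By Proposition \ref{apriori}, $\partial_tu\in L^2L^2$. For almost every $t$, the function $u(t)$ thus solves \eqref{elleq} with right side $g(t)-\partial_tu(t)\in L^2$. Lemma \ref{meas} in case (a) and Lemma \ref{vmo} in case (b) give
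$$\|u\|_{L^2H^{\sigma'}}\le C\big(\|g\|_{L^2L^2}+\|\partial_tu\|_{L^2L^2}\big).$$
Since $\sigma<\sigma'$ and $\|u\|_{L^2L^2}\le\|g\|_{L^2L^2}$, interpolation yields for every $\eta>0$
$$\|u\|_{L^2H^\sigma}\le\eta\|\partial_tu\|_{L^2L^2}+C_\eta\|g\|_{L^2L^2}.$$
Insert this into \eqref{apest} and choose $\eta$ small. We obtain $\|\partial_tu\|_{L^2L^2}\le C\|g\|_{L^2L^2}$ with $C$ independent of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmVMO}]
By Theorem \ref{suff}(b), (i) implies (ii). Suppose that (i) fails. Let $0<\eta\le\frac12$ and $\eta_k:=2^{-k-1}\eta$ for $k\ge1$. Choose functions $\chi_k\in C_c^\infty(0,T)$ with disjoint supports such that $0\le\chi_k\le1$ and $\chi_k=1$ on an open interval $I_k$. Since $\mu(\tau)\ge c\tau$ on $[0,T]$, there are $0<\delta_k\le\eta_k$ with
$$\delta_k|\chi_k(t)-\chi_k(t')|\le\eta_k\,\mu(|t-t'|).$$

Proposition \ref{small} provides irregular pairs $(A_k,v_k)$ of order $\sigma_k<\sigma_s$ with $|A_k-1|\le\delta_k$. As $1-\frac{\sigma_k}{2s}>\gamma_s$, the modulus $\mu$ is not $O(\tau^{1-\sigma_k/(2s)})$. Proposition \ref{pert}, applied with $I_k$, $\eta_k$ and $K=k$, gives $\alpha_k,\beta_k$ with $\mathfrak M(A_k+\alpha_k\beta_k;I_k)>k$.

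By Lemma \ref{stab}, this strict inequality persists if we replace $A_k$ and $\beta_k$ by their convolutions with a sufficiently narrow radial mollifier on $\R^{2n}$. After this replacement, set
$$A:=1+\sum_{k\ge1}\big(\chi_k(t)(A_k-1)+\alpha_k(t)\beta_k\big).$$
The series consists of bounded Lipschitz functions and converges uniformly. So $A$ is uniformly continuous. It has time modulus $\mu$ and satisfies $|A-1|\le\eta$. Since $\mathfrak M(A;I_k)>k$ for all $k$, maximal regularity fails by \eqref{cg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMeas}]
By Lemma \ref{meas} and Theorem \ref{suff}(a), (i) implies (ii). If (i) fails, then $\mu$ is not $O(\tau^{1/2-\eps/(2s)})$ for all small $\eps>0$. For $n\ge2s$, apply Corollary \ref{fail} to the pair of order $s+\eps$ from Proposition \ref{large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLambda}]
Here $\lambda=1$. By Theorem \ref{suff}(a), $\gamma(\Lambda)\le\frac12-\frac\eps{2s}$ for every $\eps$ admissible in Lemma \ref{meas}. The choice $\eps=c/\Lambda$ gives the upper bound. Every fixed $\eps<\sigma_s-s$ is admissible once $\Lambda$ is close to $1$, so $\limsup_{\Lambda\to1}\gamma(\Lambda)\le\gamma_s$.

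Next, let $(A_0,v)$ be an irregular pair of order $\sigma$ with $A_0\in\LL(\Lambda')$ for some $\Lambda'<\Lambda$. Corollary \ref{fail} applies to $\mu(\tau)=\tau^\gamma$ for each $0<\gamma<1-\frac\sigma{2s}$. Hence
\begin{equation}\label{low}
\gamma(\Lambda)\ge1-\frac\sigma{2s}.
\end{equation}
With Proposition \ref{small}, this shows that $\gamma(\Lambda)>\gamma_s$ for every $\Lambda>1$.

Finally, let $n\ge2s$. For large $\Lambda$, take the pair from Proposition \ref{large} with $\eps:=2\sqrt{C_0}/\Lambda$, and multiply its coefficient by $2/\Lambda$. The result lies in $\LL(\Lambda/2)$, so \eqref{low} gives $\gamma(\Lambda)\ge\frac12-\frac{\sqrt{C_0}}{s\Lambda}$. For the remaining bounded range of $\Lambda$, the lower bound follows from $\gamma(\Lambda)\ge0$ after enlarging $C$.
\end{proof}

\end{document}
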